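# A short proof of the local invertibility of the magnetic ray transform on tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that, in dimension at least three, the magnetic ray transform on tensors of rank at most two can be stably inverted, modulo potentials, near a strictly convex boundary point. We give a short proof of this theorem and of its global consequence, for every rank. The gauge is fixed by one explicit integral instead of a boundary value problem, and ellipticity reduces to division of polynomials. The only outside tool is the standard pseudodifferential calculus on $\mathbb R^n$.

## 1. Results

Let $(M,g)$ be a compact Riemannian manifold with boundary, of dimension $n\ge3$. Let $E$ be a smooth skew-symmetric endomorphism of $TM$, the Lorentz force. Extend both to a closed manifold $\widetilde M$. Magnetic geodesics $\gamma_{z,v}$ are the unit speed solutions of $\nabla_{\dot\gamma}\dot\gamma=E\dot\gamma$. Their flow on $S\widetilde M$ has generator
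$$G=v\cdot\partial_z+A(z,v)\cdot\partial_v,\qquad A^i=-\Gamma^i_{jk}v^jv^k+E^i_jv^j .$$

A *field of degree $m$* is a sum $f=f_m+f_{m-1}$ of symmetric tensor fields of ranks $m$ and $m-1$, viewed as a polynomial in $v$. Tensors of negative rank are zero. Since $|v|^2=1$ on $SM$, these fields are exactly the functions on $SM$ that are polynomial of degree $\le m$ in $v$. The operator $G$ maps fields of degree $m-1$ to fields of degree $m$.

- For $m=1$, $f$ is a 1-form plus a function, and $Gw=dw$ for a function $w$.
- For $m=2$, $f$ is a 2-tensor plus a 1-form, and $G(u+\varphi)=d^su-E(u)+d\varphi$ for a 1-form $u$ and a function $\varphi$.

Let $\rho$ be a boundary defining function with $M=\{\rho\ge0\}$. Assume that $\partial M$ is strictly magnetic convex at $p$, that is, $G^2\rho<0$ on $S_p\partial M$. In a chart at $p$ put $\tilde x=-\rho-\epsilon|z-p|^2$, with $\epsilon>0$ so small that $G^2\tilde x>0$ on $S_p\partial M$. For small $c>0$ set
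$$x=\tilde x+c,\qquad U=\{x>0\},\qquad O=U\cap M .$$

As in [Z, §2], we extend $f$ by zero and regard its transform as a function of initial data over $U$. Fix a small $t_0>0$ and a small open neighbourhood $B$ of $p$ in $\widetilde M$, both independent of $c$ (see §2). Put
$$\mathcal M_O=\{(z,v)\in SB:\gamma_{z,v}([-t_0,t_0])\subset U\},\qquad If(z,v)=\int_{-t_0}^{t_0}f(\gamma_{z,v},\dot\gamma_{z,v})\,dt .$$
These arcs meet $M$ only in $O$-local segments, meaning segments in $O$ with both ends on $\partial M$. The space $H^s(\mathcal M_O)$ consists of the restrictions of $H^s(S\widetilde M)$, with the quotient norm.

**Theorem 1.** *Let $m\ge0$, and let $c>0$ be sufficiently small. To each field $f\in L^2(O)$ of degree $m$ one can assign, linearly, a field $w\in H^1_{\rm loc}(O)$ of degree $m-1$ with $w|_{O\cap\partial M}=0$, such that $f-Gw\in L^2_{\rm loc}(O)$ is determined by $If|_{\mathcal M_O}$. For every $s\ge0$ and every compact $K\subset O$,*
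$$\|f-Gw\|_{H^{s-1}(K)}\le C_{s,K}\|If\|_{H^s(\mathcal M_O)} .$$

The set $K$ may meet $\partial M$, and neither $c$ nor $w$ depends on $s$.

**Theorem 2.** *Let $\partial M$ be strictly magnetic convex. Let $\tau\in C^\infty(M)$ and $a\in\mathbb R$. Suppose that over $\{\tau>a\}$ we have $d\tau\neq0$, and $G^2\tau>0$ wherever $G\tau=0$. Suppose also that $\{\tau\le a\}$ is non-trapping and has empty interior. If a smooth field $f$ of degree $m$ integrates to zero over all magnetic geodesics joining boundary points, then $f=Gw$ for a smooth field $w$ of degree $m-1$ with $w|_{\partial M}=0$.*

The cases $m=1,2$ are Theorems 1.1, 1.2 and 1.3 of Zhou [Z].

### Previous work

Uhlmann and Vasy [UV] proved the local theorem for functions using Melrose's scattering calculus. Zhou's appendix to that paper treats general curves. Stefanov, Uhlmann and Vasy [SUV1] treated ranks one and two for geodesics. They fix the gauge by solving a Dirichlet problem for a Witten Laplacian. Zhou [Z] proved the magnetic ellipticity statements and relied on [SUV1, §4] for the gauge analysis.

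De Hoop, Uhlmann and Zhai [dHUZ] carried out the same scheme for geodesics and rank four, and noted that it adapts to any rank. The normal gauge is treated in [SUV2], again within the scattering calculus. Vasy [V] streamlined the scalar case using semiclassical foliation algebras.

### What is new

The contribution is the proof. It also covers $m\ge3$, which [Z] does not treat.

1. **Gauge.** We take for $w$ the least squares polynomial fit to the solution of the transport equation, over outgoing directions. This defines a left inverse of $G$, of order $-1$, which preserves vanishing outside $M$. It replaces the Witten Laplacian and the whole boundary analysis of [SUV1, §4].
2. **Ellipticity.** Two polynomial divisions replace the symbol matrices, the Gaussian cutoff and the large parameter in the weight.
3. **Inversion.** We compare with a single translation invariant problem on $\mathbb R^n$ and sum a Neumann series.
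4. **Globalization.** A support argument replaces the gluing of local potentials.

Several ideas are borrowed. The artificial boundary, the almost tangent curves, the weight $e^{-1/x}$, the scaling and the use of $c$ as a small parameter come from [UV]. The coordinates $Z$ below are a version of Melrose's identification of a boundary with Euclidean infinity. Symbols are written as oscillatory integrals over curves, as in [SUV2, V]. Left inverses built by averaging integrals along curves go back to Sobolev and Reshetnyak; see [IMOT] for a general theory. The transport equation also appears in the global step of [Z].

### Standard facts used

Let $S^k$ be the class of matrix symbols with $|\partial_Z^j\partial_\zeta^l a|\le C_{jl}\langle\zeta\rangle^{k-l}$ on $\mathbb R^{2n}$, where $\partial^j$ denotes any derivative of order $j$. Let $\Psi^k=\operatorname{Op}S^k$. We use two facts ([H, §18.1], [K, Chs. 2–3]).

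- For $a\in S^k$, the norm of $\operatorname{Op}(a):H^s\to H^{s-k}$ is bounded by a seminorm of $a$.
- For $a\in S^k$ and $b\in S^l$, we have $\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)\in\Psi^{k+l-1}$. Its seminorms are bounded by products of seminorms of $\partial_\zeta a\in S^{k-1}$ and $\partial_Zb\in S^l$.

Throughout, $\psi\in C_c^\infty(-1,1)$ is even, nonnegative and equal to $1$ on $[-\frac12,\frac12]$.

## 2. Rescaling

### Curves

Use coordinates $z=(\tilde x,y)$ centred at $p$, with the $\partial_{y_j}$ orthonormal at $p$. These vectors span $T_p\partial M$, and $\partial_x\rho(p)=-1$. To obtain estimates uniform in $c$, we treat $z$ and $x\ge0$ as independent parameters and write $\mu=(z,x)$.

Let $\Sigma=\mathbb R\times\mathbb S^{n-2}\subset\mathbb R^n$. For $\sigma=(\lambda,\omega)\in\Sigma$ put
$$v_\sigma=\theta\,(x\lambda\,\partial_x+\omega\cdot\partial_y),\qquad \gamma_\sigma=\gamma_{z,v_\sigma},$$
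where $\theta(\mu,\sigma)>0$ makes $v_\sigma$ a unit vector. Thus $\theta=1$ at $\mu=0$.

Choose $t_0$, then $B$, then $\mu_0$ so small that the following hold for $|\mu|\le\mu_0$, $|\lambda|\le1$ and $|t|\le t_0$.

- **(G1)** We have $z\in B$, $\partial_x\rho(z)\le-\frac12$, $(\tilde x\circ\gamma_\sigma)''\ge a_0>0$ and $(\rho\circ\gamma_\sigma)''<0$.
- **(G2)** The Jacobian of $(t,v)\mapsto\gamma_{z,v}(t)$, $v\in S_z\widetilde M$, is comparable to $|t|^{n-1}$.
- **(G3)** Every magnetic geodesic starting in $B$ is outside $B$ for $t_0/2\le|t|\le t_0$.

This is possible by continuity and because $\gamma_{z,v}(t)=z+tv+t^2\cdot(\text{smooth})$. We may decrease $\mu_0$ below, independently of $c$.

### Coordinates and fields

For fixed $c$, embed $U$ in $\mathbb R^n$ by $Z=(Z_0,Z')=(-1/x,\;y/x)$. Then
$$\partial_{Z_0}=x^2\partial_x+xy\cdot\partial_y,\qquad \partial_{Z'}=x\partial_y,\qquad dZ=x^{-n-1}dx\,dy. \tag{1}$$
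So every $Z$-derivative of positive order of a smooth function of $\mu$ is $O(x)$, uniformly in $c$.

On $O$ we have $x\le c$ and $|y|\le C\sqrt c$. Put $h=C_0\sqrt c$ and
$$\kappa=\psi(|\mu|/\mu_0),\qquad \chi=\psi(x/h^2)\,\psi(|y|/h),$$
with $C_0$ fixed so large that $\chi=1$ on $O$. Extended by zero, $\kappa$ and $\chi$ are smooth functions of $Z\in\mathbb R^n$. For small $c$ we have $\kappa=1$ on $\operatorname{supp}\chi$. By (1),
$$\partial_Z^j\chi=O(h)\quad(j\ge1),\qquad \partial_Z^j\mu=O(h)\ \text{ on }\operatorname{supp}\chi\quad(j\ge0). \tag{2}$$

Let $\mathcal H_m$ be the space of sums of homogeneous complex polynomials of degrees $m$ and $m-1$ in $V=(V_0,V')\in\mathbb R^n$, with a fixed inner product. Restriction identifies $\mathcal H_m$ with the polynomial functions of degree $\le m$ on $\Sigma$. It is injective by parity and homogeneity, and surjective because $|\omega|^2=1$.

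For fields $f$ and $w$ of degrees $m$ and $m-1$, define functions of $Z$ with values in $\mathcal H_m$ and $\mathcal H_{m-1}$:
$$f^\sharp(Z)(V)=xe^{-1/x}f(z;xV_0,V'),\qquad w^\flat(Z)(V)=e^{-1/x}w(z;xV_0,V').$$
Where $\kappa=1$, the chain rule gives $(Gw)^\sharp=Dw^\flat$, with
$$D=\kappa\big[V_0(\partial_{Z_0}-1)+(V'-V_0y)\cdot\partial_{Z'}+(A^x-xV_0^2)\partial_{V_0}+xA^y\cdot\partial_{V'}\big].$$
Here $A=A(z;xV_0,V')$. The resulting term of degree $m-2$ is multiplied by $|(xV_0,V')|_g^2$, so that $D$ takes values in $\mathcal H_m$.

Thus $D$ is a first order matrix differential operator in $Z$ whose coefficients are smooth in $\mu$. Freezing them at $\mu=0$ gives an operator $D_0$. On polynomials on $\Sigma$, its symbol is
$$D_0(\zeta)=(i\xi-1)\lambda+i\eta\cdot\omega+\alpha(\omega)\partial_\lambda,\qquad\zeta=(\xi,\eta), \tag{3}$$
where $\alpha(\omega)=A^x(p;0,\omega)$ is a polynomial of degree at most two, positive on $\mathbb S^{n-2}$.

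### Integrals

Put $t=xr$ and write $\gamma_\sigma(xr)=z+(x^2X,\,xY)$. By Taylor's formula and (G1),
$$X=\theta\lambda r+r^2X_2(\mu,\sigma,xr),\qquad Y=rY_1(\mu,\sigma,xr), \tag{4}$$
where $X_2\ge a_0/2$ and $Y_1$ are smooth up to $x=0$.

At $\gamma_\sigma(xr)$ the function $x$ has the value $xq$, where $q=1+xX$. Since $X$ is bounded below, we may assume $q\ge\frac12$. In particular, $(z,v_\sigma)\in\mathcal M_O$ when $z\in U$, $|\mu|\le\mu_0$ and $|\lambda|\le1$.

In the new coordinates the point $\gamma_\sigma(xr)$ is $Z+W$, and its velocity corresponds to $V$, where
$$W=q^{-1}(X,\;Y-yX),\qquad V=(q^{-1}\partial_rX,\;\partial_rY).$$
At $\mu=0$ these become $W=(\lambda r+\alpha r^2/2,\;r\omega)$ and $V=(\lambda+\alpha r,\;\omega)$.

For $F:\mathbb R^n\to\mathcal H_m$ define
$$TF(Z,\sigma)=\int_{\mathbb R}\psi(xr/t_0)\,q^{-1}e^{-X/q}\,F(Z+W)(V)\,dr .$$
Define $T_+$ by integrating over $r>0$ only. Undoing the substitutions gives
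$$Tf^\sharp=e^{-1/x}\int_{\mathbb R}\psi(t/t_0)f(\gamma_\sigma,\dot\gamma_\sigma)\,dt, \tag{5}$$
and likewise for $T_+$, with $t>0$.

An operator $F\mapsto\int b\,TF\,d\sigma$ has as its symbol the linear map on $\mathcal H_m$ given by
$$k(\zeta)F=\int_\Sigma\int e^{i\zeta\cdot W}\,b\,\psi(xr/t_0)\,q^{-1}e^{-X/q}F(V)\,dr\,d\sigma. \tag{6}$$
The same holds for $T_+$.

**Lemma 3.** *Let $b(\mu,\nu,\sigma)$ be smooth, vector valued and supported in $|\lambda|<1$, where $\nu\in\mathbb S^{n-1}$ is an extra parameter.*

*(a) For both $T$ and $T_+$, we have $|\partial_{\mu,\nu}^j\partial_\zeta^lk|\le C_{jl}\langle\zeta\rangle^{-1-l}$.*

*(b) For $T$ and $\mu=0$, if $|\zeta|\to\infty$ and $\zeta/|\zeta|\to e$, then*
$$|\zeta|\,k(\zeta)F\to2\pi\int_\Sigma b\,F(\sigma)\,\delta(e\cdot\sigma)\,d\sigma .$$

Here $\delta(e\cdot\sigma)d\sigma$ is a smooth positive measure on $\Sigma\cap e^\perp$, since $\Sigma$ is transversal to $e^\perp$.

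*Proof.* Work on the set $|xr|\le t_0$. Call a function *tempered* if it and each of its derivatives are bounded by powers of $\langle r\rangle$. By (4) and $q\ge\frac12$, the functions $W/r$, $V$ and $q^{\pm1}$ are tempered. Also $q\le C\langle r\rangle$ and $X\ge a_0r^2/2-C|r|$, so $X/q\ge|r|/C-C$. Hence the amplitude in (6) decreases rapidly in $r$, with all its derivatives. This proves (a) for $|\zeta|\le1$.

For $x>0$, the map $(r,\sigma)\mapsto Z+W$ is the composition of $(r,\sigma)\mapsto(t,v_\sigma)$, the map in (G2), and the change of coordinates. Its Jacobian is therefore comparable to
$$x^2\cdot|xr|^{n-1}\cdot(xq)^{-n-1}=|r|^{n-1}q^{-n-1}.$$
So the tempered matrix $(\partial_rW,\;r^{-1}\partial_\sigma W)$ has determinant of size $q^{-n-1}$. By continuity this also holds when $x=0$ or $r=0$. Its inverse is thus tempered.

Applying this inverse to $\zeta/|\zeta|$ gives a vector field $L=l_0\,r\partial_r+l'\cdot\partial_\sigma$, with coefficients tempered uniformly in $\zeta$, such that $LW=r\zeta/|\zeta|$. Hence
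$$Le^{i\zeta\cdot W}=ir|\zeta|\,e^{i\zeta\cdot W}.$$

Let $|\zeta|\ge1$. Since $W/r$ is tempered, $|\zeta|^l\partial^j_{\mu,\nu}\partial_\zeta^lk$ is a finite sum of integrals
$$\iint e^{i\zeta\cdot W}(r|\zeta|)^d\,a\,dr\,d\sigma,\qquad d\ge0,$$
where $a$ and its $(r,\sigma)$-derivatives decrease rapidly, uniformly in $\zeta$. Split each integral using the cutoff $\psi(r|\zeta|/\Lambda)$, with $\Lambda\ge1$. The inner piece is $O_\Lambda(|\zeta|^{-1})$.

In the outer piece, integrate by parts $d+2$ times using $L$. Each step gains a factor $(r|\zeta|)^{-1}$, because applying $r\partial_r$ to powers of $r|\zeta|$ or to the cutoff costs only constants. So the outer piece is at most
$$C\int_{|r||\zeta|\ge\Lambda/2}(r|\zeta|)^{-2}\,dr\le\frac{C'}{\Lambda|\zeta|}.$$
Taking $\Lambda=1$ proves (a).

For (b), substitute $r=r'/|\zeta|$. Then $|\zeta|$ times the inner piece of (6) tends to
$$\iint\psi(r'/\Lambda)\,e^{ir'e\cdot\sigma}\,b\,F(\sigma)\,dr'\,d\sigma,$$
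while $|\zeta|$ times the outer piece is $O(1/\Lambda)$. Let $\Lambda\to\infty$. ∎

## 3. The translation invariant problem

For a finite list $\phi$ of functions in $C_c^\infty(\Sigma\cap\{|\lambda|<1\})$, put
$$NF=\kappa\int_\Sigma\phi(\sigma)\,TF\,d\sigma .$$
By Lemma 3 and (1), $N\in\Psi^{-1}$ uniformly in $c$. Let $N_0$ be the Fourier multiplier whose symbol $N_0(\zeta)$ is that of $N$ at $\mu=0$. Explicitly, $N_0(\zeta)F=\int\phi\,T_\zeta F\,d\sigma$, where
$$T_\zeta F(\lambda,\omega)=\int_{\mathbb R}e^{(i\xi-1)(\lambda r+\alpha r^2/2)+ir\eta\cdot\omega}\,F(\lambda+\alpha r,\omega)\,dr .$$
By (3), the integrand is an $r$-derivative when $F\in\operatorname{Ran}D_0(\zeta)$. Hence $T_\zeta D_0(\zeta)=0$ and $N_0D_0=0$.

**Lemma 4.** *For a suitable $\phi$ there are Fourier multipliers $P_0\in\Psi^{-1}$ and $Q_0\in\Psi^1$ with*
$$\mathrm{Id}=D_0P_0+Q_0N_0 .$$

*Proof.* We first arrange that
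$$\langle\zeta\rangle|N_0(\zeta)F|+\langle\zeta\rangle^{-1}|D_0(\zeta)^*F|\ge|F|/C\qquad(\zeta\in\mathbb R^n,\ F\in\mathcal H_m). \tag{7}$$
Adding functions to the list $\phi$ can only increase the left side.

*Large $\zeta$.* Let $\phi$ contain $\psi(\lambda)$ times each monomial in $\mathcal H_m$. Suppose the left side of (7) tends to zero along a sequence with $|\zeta_j|\to\infty$ and $|F_j|=1$. We may assume $\zeta_j/|\zeta_j|\to e$ and $F_j\to F$. By (3) and Lemma 3(b),
$$F\perp(e\cdot V)\mathcal H_{m-1},\qquad \int\psi(\lambda)|F(\sigma)|^2\,\delta(e\cdot\sigma)\,d\sigma=0 .$$
By the symmetry $\sigma\mapsto-\sigma$, both homogeneous parts of $F$ vanish on the cone $\{V\in e^\perp:|V_0|<|V'|/2\}$. This cone is open in $e^\perp$, and it is nonempty because $n\ge3$. So both parts are divisible by $e\cdot V$. Then $F\perp F$, contradicting $|F|=1$. Hence (7) holds outside some ball.

*Bounded $\zeta$.* Fix $\zeta$. If $j\ge1$ and $b(\omega)$ is a polynomial of degree $\le m-j$, then
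$$D_0(\zeta)(\lambda^{j-1}b)=(i\xi-1)\lambda^jb+i(\eta\cdot\omega)\lambda^{j-1}b+(j-1)\alpha\lambda^{j-2}b .$$
Every term has total degree $\le m$, and $i\xi-1\ne0$. Descending in the power of $\lambda$, we can therefore write any $F\in\mathcal H_m$ as
$$F=D_0(\zeta)u+F_0(\omega),\qquad u\in\mathcal H_{m-1}.$$
Then $T_\zeta F=F_0(\omega)\,T_\zeta1$. The factor $T_\zeta1$ is a convergent Gaussian integral, so it never vanishes. Thus $T_\zeta F=0$ on $\{|\lambda|<1\}$ forces $F\in\operatorname{Ran}D_0(\zeta)$.

It follows that $F\mapsto T_\zeta F|_{\{|\lambda|<1\}}$ is injective on the finite dimensional space $\ker D_0(\zeta)^*$. So finitely many test functions give (7) at $\zeta$, and by continuity near $\zeta$. Covering the remaining closed ball by finitely many such neighbourhoods proves (7).

By (7), the symbol $\Theta=\langle\zeta\rangle^{-2}D_0D_0^*+\langle\zeta\rangle^2N_0^*N_0\in S^0$ has an inverse in $S^0$. Both summands commute with $\Theta$, because $N_0D_0=0$. Take $P_0=\langle\zeta\rangle^{-2}D_0^*\Theta^{-1}$ and $Q_0=\langle\zeta\rangle^2\Theta^{-1}N_0^*$. ∎

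Fix this $\phi$. It does not depend on $c$.

## 4. The gauge

Let $\nu(Z)$ be the unit vector in the direction of $-(x\partial_x\rho,\,\partial_y\rho)$. Then $\nu\cdot\sigma>0$ exactly when $d\rho(v_\sigma)<0$. The unnormalized vector has length at least $x/2$, and its $Z$-derivatives are $O(x)$. So all $Z$-derivatives of $\nu$ are bounded on $\operatorname{supp}\kappa$, uniformly in $c$.

Let $\beta(\nu,\sigma)=\psi(\lambda)e^{-1/(\nu\cdot\sigma)}$ if $\nu\cdot\sigma>0$, and $\beta=0$ otherwise. Let $e_i$ be the monomials in $\mathcal H_{m-1}$, and form the Gram matrix
$$\mathsf G_{ij}(\mu,\nu)=\int_\Sigma e_i(\theta\sigma)\,e_j(\theta\sigma)\,\beta\,d\sigma .$$
At $\mu=0$ it is positive definite for every $\nu\in\mathbb S^{n-1}$. Indeed, $\{\beta>0\}$ is a nonempty open subset of the connected real analytic manifold $\Sigma$, so no nonzero element of $\mathcal H_{m-1}$ vanishes on it. After decreasing $\mu_0$, the matrix is invertible for $|\mu|\le\mu_0$.

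The $\mathcal H_{m-1}$-valued function $\mathsf p=\beta\sum_{i,j}(\mathsf G^{-1})_{ij}\,e_j(\theta\sigma)\,e_i$ is smooth in $(\mu,\nu,\sigma)$ and satisfies
$$\int_\Sigma\mathsf p\;u(\theta\sigma)\,d\sigma=u\qquad(u\in\mathcal H_{m-1}). \tag{8}$$
Define
$$PF=-\kappa\int_\Sigma\mathsf p\;T_+F\,d\sigma,\qquad S=\mathrm{Id}-DP .$$
By Lemma 3, $P\in\Psi^{-1}$ and $S\in\Psi^0$, uniformly in $c$.

**Lemma 5.** *(a) $PD\chi=\chi$, $SD\chi=0$ and $ND\chi=0$.*

*(b) If $f\in L^2(O)$, then $f^\sharp\in L^2(\mathbb R^n)$, and $Pf^\sharp\in H^1(\mathbb R^n)$ vanishes outside $O$.*

*Proof.* (a) By density it suffices to test on $u\in C_c^\infty(\mathbb R^n)$. Write $\chi u=w^\flat$, so that $w$ is smooth and compactly supported in $U\cap B$. By (5), (G3) and the fundamental theorem of calculus,
$$TDw^\flat=0,\qquad T_+Dw^\flat=-e^{-1/x}w(z,v_\sigma)=-w^\flat(Z)(\theta\sigma).$$
Now use (8) and $\kappa\chi=\chi$.

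(b) The map $f\mapsto f^\sharp$ is bounded on $L^2$, because $e^{-1/x}$ absorbs the Jacobian in (1). So we may assume $f\in C_c^\infty(O\setminus\partial M)$. Suppose $\rho(z)<0$ and $\nu\cdot\sigma>0$. The function $\rho\circ\gamma_\sigma$ starts negative, has negative initial derivative, and is concave by (G1). Hence $\gamma_\sigma([0,t_0])$ misses $M$, and $T_+f^\sharp(Z,\sigma)=0$. ∎

## 5. Proof of Theorem 1

Define $w$ by $w^\flat=Pf^\sharp$. By Lemma 5(b), $w$ lies in $H^1_{\rm loc}(U)$ and vanishes outside $M$. So its trace on $O\cap\partial M$ is zero. Put
$$F=Sf^\sharp=(f-Gw)^\sharp\in L^2(\mathbb R^n).$$
Since $\chi=1$ on $O$, we have $\chi w^\flat=w^\flat$ and $\chi F=F$. Lemma 5(a) then gives $SF=F$ and $NF=Nf^\sharp$.

By Lemma 4,
$$F=S\chi F=S\chi D_0P_0F+S\chi Q_0N_0\chi F .$$
Using $SD\chi=0$, we rewrite this as
$$F=RF+S\chi Q_0\,\chi Nf^\sharp, \tag{9}$$
where
$$R=S(\chi D_0-D\chi)P_0+S\chi Q_0(N_0\chi-\chi N).$$

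**The remainder is small.** By (2), Lemma 3(a) and the mean value theorem in $\mu$,
$$\chi D_0-D\chi=\chi(D_0-D)-[D,\chi]=O(h)\quad\text{in }\Psi^1,$$
$$N_0\chi-\chi N=[N_0,\chi]+\chi(N_0-N)=O(h)\quad\text{in }\Psi^{-1}.$$
Hence $R=O(\sqrt c)$ in $\Psi^0$. Fix $c$ so small that $\|R\|_{H^{-1}\to H^{-1}}\le\frac12$.

The same $c$ works for every $s\ge0$. Commuting $R$ with the multiplier $\langle\zeta\rangle^s$ and interpolating gives
$$\|Ru\|_{H^{s-1}}\le\tfrac12\|u\|_{H^{s-1}}+C\|u\|_{H^{s-2}}\le\tfrac34\|u\|_{H^{s-1}}+C_s\|u\|_{H^{-1}} .$$
So $R$ has norm at most $\frac34$ for the equivalent norm $\|u\|_{H^{s-1}}+4C_s\|u\|_{H^{-1}}$. The series $\sum R^j$ therefore converges on every $H^{s-1}$.

**The last term of (9) is data.** By (5) and (G3),
$$\chi Nf^\sharp=\Phi(If),\qquad\text{where}\quad \Phi u(Z)=\chi\,e^{-1/x}\int_\Sigma\phi(\sigma)\,u(z,v_\sigma)\,d\sigma .$$
The operator $\Phi$ uses only the values of $u$ on $\mathcal M_O$.

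It is bounded from $H^s(S\widetilde M)$ to $H^s(\mathbb R^n)$ for $s\ge0$. For integer $s$, differentiate under the integral and apply Cauchy–Schwarz. The map $(Z,\sigma)\mapsto(z,v_\sigma)$ is injective, has bounded derivatives, and has Jacobian comparable to $x^{n+2}$, whose inverse is absorbed by $e^{-1/x}$. Interpolation gives the other $s$. Hence $\Phi:H^s(\mathcal M_O)\to H^s(\mathbb R^n)$ is bounded. Since $I$ is bounded on $L^2$, the identity $\chi Nf^\sharp=\Phi(If)$ extends from smooth $f$ to $f\in L^2(O)$.

Solving (9) in $H^{-1}$ gives the reconstruction formula
$$(f-Gw)^\sharp=\sum_{j\ge0}R^j\,S\chi Q_0\,\Phi(If).$$
It implies $\|(f-Gw)^\sharp\|_{H^{s-1}(\mathbb R^n)}\le C\|If\|_{H^s(\mathcal M_O)}$. Near a compact set $K\subset O$ the function $x$ is bounded below. There $\sharp$ is a smooth change of coordinates followed by multiplication by a smooth invertible matrix. The estimate on $K$ follows. ∎

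## 6. Proof of Theorem 2

The proof of Theorem 1 used only a neighbourhood of $p$. The same is true of the following consequence.

**Lemma 6.** *Let $c$ be small. Let $u$ be continuous on $SO$, smooth over $O\setminus\partial M$ and zero over $\partial M$. Suppose $Gu=f$ in the interior, where $f$ is a field of degree $m$, smooth on $\overline O$. Then $u$ is a field of degree $m-1$ on $O$.*

*Proof.* We have $If=0$ on $\mathcal M_O$, so Theorem 1 gives $f=Gw$ with $w^\flat=Pf^\sharp$. By (5), over $O$,
$$w^\flat=e^{-1/x}\int_\Sigma\mathsf p\;u(z,v_\sigma)\,d\sigma .$$
So $w$ is also continuous, smooth in the interior and zero over $\partial M$. The difference $u-w$ is constant along magnetic geodesics in $O$.

For small $c$, $Gx=0$ implies $G^2x>0$ over $O$. Hence, from any $(z,v)\in SO$, the function $x\circ\gamma_{z,v}$ increases in one of the two time directions for as long as the curve stays in $O$. By (G3) the curve leaves $O$. In that direction it can leave only through $O\cap\partial M$, where $u-w=0$. Thus $u=w$. ∎

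*Proof of Theorem 2.* First, $M$ is non-trapping. Otherwise the limit set of a trapped orbit would be a nonempty compact invariant subset of $SM$. At a maximum of $\tau$ on this set we have $G\tau=0$ and $G^2\tau\le0$, so the maximum is at most $a$. Then $\{\tau\le a\}$ contains a complete orbit, contrary to hypothesis.

So the exit time $\ell(z,v)$ is finite. By strict convexity it is continuous on $SM$. It is smooth off $S\partial M$, where the exit is transversal. The function
$$u(z,v)=-\int_0^{\ell(z,v)}f(\gamma_{z,v},\dot\gamma_{z,v})\,dt$$
has the same regularity and satisfies $Gu=f$. By the hypothesis on $f$, it vanishes over $\partial M$.

Let $\Pi$ be the orthogonal projection, in each $L^2(S_zM)$, onto the polynomials of degree $\le m-1$. Put $u_1=u-\Pi u$, and let $\mathcal K$ be the closure of the open set $\{z:u_1(z,\cdot)\ne0\}$. By Lemma 6, $\mathcal K$ does not meet $\partial M$. So $u_1$ is smooth, and $Gu_1=f-G\Pi u$ is a smooth field of degree $m$.

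Suppose $\mathcal K\ne\emptyset$. Then $\mathcal K$ has interior points, so $\tau_0=\max_{\mathcal K}\tau>a$. Let the maximum be attained at $p$. Near $p$, the domain $\{\tau\le\tau_0\}$ has strictly magnetic convex boundary, and $u_1$ vanishes over $\{\tau\ge\tau_0\}$. Lemma 6, applied to this domain, shows that $u_1$ has degree $m-1$ near $p$. Then $u_1=\Pi u_1=0$ near $p$, contradicting $p\in\mathcal K$.

Hence $u$ is a field of degree $m-1$, smooth in the interior. Near a boundary point, its coefficients are smooth linear combinations of its values in finitely many strictly outward directions, because an open hemisphere determines a polynomial function on the sphere. Those values are smooth up to $\partial M$. So $w=u$ is smooth on $M$ and has the required properties. ∎
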